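\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[1]{\mathbf{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\TV}{TV}

\title{Low rank of the solution suffices: a sampled integrator with optimal error for high-dimensional stochastic and quantum dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a high-dimensional evolution with sparse, nonexpansive time steps can be computed in polynomial time whenever its exact solution stays close to tree tensor networks of low rank. The steps are accessed entry by entry and need no low-rank structure. Nothing is assumed about tangent spaces or singular values. If $\eps_k$ is the best rank-$r$ approximation error after $k$ steps, a randomized basis-update and Galerkin integrator attains the error $(\sum_k\eps_k^2)^{1/2}$, up to a factor arbitrarily close to one and an additive tolerance. In the worst case, no algorithm of subexponential cost improves this bound, even by a constant factor. Applied to the square root of a probability distribution, the integrator solves master equations and nonlinear filtering problems with a guaranteed error in total variation. It preserves positivity and mass, and neither its error nor its cost grows exponentially with dimension or time. Schr\"odinger equations with arbitrary potentials and open quantum systems are also covered.
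\end{abstract}

\section{Introduction}

Dynamical low-rank approximation \cite{KL07} rests on the expectation that a solution which can be \emph{stored} in a low-rank format can also be \emph{computed} in it. The basis-update and Galerkin (BUG) integrator of Ceruti and Lubich \cite{CL22}, like the projector-splitting integrator \cite{KLW16}, removes one obstacle, the presence of small singular values. It has since been extended to tree tensor networks and to higher order \cite{CLS23,HKS26,KS26}. Four obstacles remain.
\begin{enumerate}
\item The error bounds assume that the vector field is almost tangent to the low-rank manifold. This does not follow from low rank of the solution.
\item They grow like $e^{LT}$, where the Lipschitz constant $L$ is typically at least proportional to the number $d$ of variables.
\item The substeps are affordable only if the right-hand side itself has a low-rank representation.
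\item The error is measured in the Euclidean norm, which says little about a probability distribution in high dimension, and positivity is lost.
\end{enumerate}

Here we remove all four. Let $A_1,\dots,A_N$ be generated by nonexpansive, possibly nonlinear, time steps in which every entry interacts with few others. Let $\eps_k$ be the distance of $A_k$ from the tree tensor networks of rank $r$. We construct a randomized BUG integrator with
\begin{equation}\label{eq:intro}
\bigl(\E\|Y_N-A_N\|^2\bigr)^{1/2}\le(1+\theta)\Bigl(\sum_{k=1}^N\eps_k^2\Bigr)^{1/2}+\eta .
\end{equation}
Its cost is polynomial in $d$, $r$, $N$, the mode sizes, the sparsity, $1/\theta$ and $1/\eta$. We also prove that replacing $1+\theta$ by $1-\theta$, for small $\eta$, requires a cost exponential in $d$. Thus $(\sum_k\eps_k^2)^{1/2}$ is exactly the worst-case error attainable in polynomial time for this class of problems.

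The main application is to Markov processes. Their transition operators act nonexpansively on square roots of distributions, and so does conditioning on an observation, on average. We obtain \eqref{eq:intro} in total variation for Markov chains and nonlinear filters, and a corresponding bound for master equations. No mixing, weak interaction or lower bound on likelihoods is needed. To our knowledge these are the first polynomial-time guarantees for such problems under a low-rank hypothesis on the exact solution alone.

Several recent papers avoid the tangency assumption and control the ranks \cite{LCK25,BDS25,BJSV26,DSZ26}. They rely on low-rank structure of the right-hand side for efficiency, and their error bounds are exponential in the final time. Interpolatory integrators \cite{CKLV25,GB26} use only entries of the right-hand side, but have no bound in terms of best approximation errors. Zhao and Cui \cite{ZC24} filter with the squared tensor trains of Cui and Dolgov \cite{CD22}. They bound the global error by the errors of the individual cross approximations, which are not controlled a priori. Boyen and Koller \cite{BK98}, from whom we take the idea of averaging over observations, likewise assume that each projection is accurate. The local particle filters of \cite{RvH15} control local marginals under weak interactions. For quantum circuits whose states have exactly low rank, polynomial-time simulation is Vidal's theorem \cite{V03}.

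Our construction uses known ingredients. The bases are built from the leaves to the root, as in \cite{G10,CLS23}. The estimators descend from length-squared sampling \cite{FKV04,VdN11} and the two-replica estimator of \cite{HGKM10}. The stability proof uses that a remainder of small spectral norm is almost orthogonal to all low-rank tensors, an idea from the learning of matrix product states in \cite{B24}; see also \cite{CC26}. The main lower bound adapts the hard functions of Girish and Servedio \cite{GS25}.

The result is a complexity theorem. The polynomial has high degree, the working rank exceeds $r$ by a factor of order $dN^2/\theta^2$, and the tree is given. We count operations in exact arithmetic, report no experiments, and do not claim that the proven parameter values are practical.

Section 2 recalls tree tensor networks and the known error bound. Section 3 introduces the integrator and proves \eqref{eq:intro}. Section 4 treats master equations and filtering, and Section 5 quantum dynamics. Section 6 proves the lower bounds.

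Matrices are set in boldface. We write $\|\cdot\|$ for the Euclidean norm of the entries and $\|\cdot\|_2$ for the spectral norm. Moduli, squares and square roots of tensors are taken entrywise.

\section{Recap: tree tensor networks and the BUG integrator}

Let $\Omega=\Omega_1\times\dots\times\Omega_d$ with $d\ge2$ and $|\Omega_i|\le n$. We fix a binary tree whose root is $\bar\tau=\{1,\dots,d\}$, whose leaves are the singletons, and whose inner nodes are the disjoint unions of their two children. Let $\cT$ be the set of its $2d-2$ nodes other than the root. For $Y\in\C^\Omega$ and $\tau\in\cT$, the matricization $\mat Y_\tau$ has the entries $Y(u,v)$, where $u$ collects the indices in $\tau$ and $v$ the others. The tensors of tree rank at most $r$ form the closed cone
\[
\cM_r=\{Y\in\C^\Omega:\ \operatorname{rank}\mat Y_\tau\le r\text{ for all }\tau\in\cT\}.
\]

A tensor $Y\in\cM_R$ is stored through nested orthonormal bases \cite{G10}. Put $\mat W_\tau=\mat I$ at a leaf and $\mat W_\tau=\mat U_{\tau'}\otimes\mat U_{\tau''}$ at a node with children $\tau',\tau''$. Then
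\begin{equation}\label{eq:ttn}
\mat U_\tau=\mat W_\tau\mat B_\tau\quad(\tau\in\cT),\qquad Y=\mat W_{\bar\tau}\,c,
\end{equation}
where each $\mat B_\tau$ has at most $R$ columns, which are orthonormal. Only the $\mat B_\tau$ and $c$ are stored. The number $D_\tau$ of columns of $\mat W_\tau$ is at most
\[
D=\max(n,R^2).
\]
Let $w_\tau(u)$ be the conjugate transpose of row $u$ of $\mat W_\tau$. Then
\[
\ell_\tau(u)=\|w_\tau(u)\|^2/D_\tau
\]
is a probability distribution. The following facts are standard, cf.~\cite{FV12}.

\begin{lemma}\label{lem:ops}
Each of the following takes $O(d(nR+R^3))$ operations: evaluating $Y(x)$ or $w_\tau(u)$, drawing from $|Y|^2/\|Y\|^2$, and drawing from $\ell_\tau$.
\end{lemma}

\begin{proof}
Rows are computed from the leaves upwards by \eqref{eq:ttn}. At an inner node, a vector in the range of $\mat W_\tau$ has the form $\sum_j(\mat U_{\tau'}a_j)\otimes(\mat U_{\tau''}e_j)$. To draw from its squared modulus, choose $j$ with probability proportional to $\|a_j\|^2$ and draw $u'$ recursively from $|\mat U_{\tau'}a_j|^2$. By orthonormality this gives the correct marginal. Then draw $u''$ from $|\mat U_{\tau''}a'|^2$, where $a'_j=(\mat U_{\tau'}a_j)(u')$. Each call also returns the basis row that it has drawn, so every node is visited once. For $\ell_\tau$, apply this to a uniformly chosen column of $\mat W_\tau$.
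\end{proof}

A step of the BUG integrator for $\dot A=F(t,A)$ first updates the bases and then computes a Galerkin approximation in the new bases. Its error bound is recalled for comparison only.

\begin{theorem}[Robust error bound, \cite{CL22}]\label{thm:old}
Let $F$ be bounded by $B$ and have Lipschitz constant $L$. Suppose that, near the solution, its component normal to the manifold of matrices or Tucker tensors of the chosen rank is at most $\eps_\perp$. With step size $h$ and initial error $\delta$, the BUG integrator has error at most $c_0\delta+c_1\eps_\perp+c_2h$ on $[0,T]$, where the $c_i$ depend only on $L,B,T,d$.
\end{theorem}

One cannot replace $\eps_\perp$ by the best approximation error. For $F=e_3e_3^\top$ and $A(0)=e_1e_1^\top+\alpha e_2e_2^\top$ with $\alpha>0$, the solution stays within $\alpha$ of rank two, but the rank-two integrator never moves.

\section{A sampled low-rank integrator}

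\subsection{Admissible time steps}

We allow a step to have several outcomes, which will later be the possible values of an observation. For ordinary time stepping there is one outcome, and the superscript $o$ can be ignored.

An \emph{admissible step} with sparsity $s$ and $b$ outcomes is a family of maps $\Phi^o(Y)=\Psi^o(\mat QY)$ on $\C^\Omega$, $o=1,\dots,b$, with the following properties.
\begin{enumerate}
\item $\mat Q$ is a Kronecker product of $d$ given unitary matrices, often identities.
\item The step is nonexpansive: $\Psi^o(0)=0$, and for all $Y,Z$,
\begin{equation}\label{eq:nonexp}
\sum_o\|\Psi^o(Y)-\Psi^o(Z)\|^2\le\|Y-Z\|^2 .
\end{equation}
\item The step is sparse: for each $o$ there is a directed graph on $\Omega$, loops allowed, with in- and out-degrees at most $s$, such that $\Psi^o(Y)(x)$ depends only on the entries $Y(x')$ with $x'\to x$.
\end{enumerate}
We access $\Psi^o$ only through \emph{calls}. A call lists the predecessors or successors of an index, or returns $\Psi^o(Y)(x)$ from the entries of $Y$ at the predecessors of $x$.

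\subsection{Formulation of the algorithm}

The parameters are a working rank $R$ and a sample size $m$. One step maps $Y_0\in\cM_R$ to tensors $Y_1^o\in\cM_R$, all in the form \eqref{eq:ttn}. If $Y_0=0$, it returns zeros. Otherwise we form $\widetilde Y=\mat QY_0$ by acting on the leaves.

Fix $o$ and let $Z=\Psi^o(\widetilde Y)$. This tensor is never formed, but each of its entries can be computed from $s$ entries of $\widetilde Y$. To locate its mass, draw $x'$ from $|\widetilde Y|^2/\|Y_0\|^2$, draw $j$ uniformly from $\{1,\dots,s\}$, and take the $j$th successor of $x'$. If there is none, the draw is void. An index $x$ is obtained with the computable probability
\[
q(x)=\frac1{s\|Y_0\|^2}\sum_{x'\to x}|\widetilde Y(x')|^2 .
\]
From now on $\mat U_\tau,\mat W_\tau,w_\tau,\ell_\tau$ refer to the new bases. Every draw uses fresh randomness.

\begin{enumerate}
\item \textbf{Basis update.} For $\tau\in\cT$, children before parents, average $m$ independent copies of the $D_\tau\times D_\tau$ matrix
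\begin{equation}\label{eq:est}
\frac{Z(u,v)\,\overline{Z(u',v)}}{q(u,v)\,\ell_\tau(u')}\;w_\tau(u)\,w_\tau(u')^*,
\qquad (u,v)\sim q,\quad u'\sim\ell_\tau .
\end{equation}
A void draw contributes zero. Let $\widehat{\mat G}_\tau$ be the Hermitian part of the average. Let $\mat B_\tau$ consist of orthonormal eigenvectors for its $\min(R,D_\tau)$ largest eigenvalues, and set $\mat U_\tau=\mat W_\tau\mat B_\tau$.

\item \textbf{Galerkin step.} Let $\widehat c$ be the average of $m$ independent copies of
\[
w_{\bar\tau}(x)Z(x)/\ell_{\bar\tau}(x),\qquad x\sim\ell_{\bar\tau},
\]
and set $\widehat Y^o=\mat W_{\bar\tau}\widehat c$.

\item \textbf{Rescaling.} After doing this for every $o$, set $Y_1^o=\lambda\widehat Y^o$ with the largest $\lambda\le1$ for which $\sum_o\|Y_1^o\|^2\le\|Y_0\|^2$.
\end{enumerate}
As in \cite{CL22}, bases for disjoint groups of variables are updated in parallel, and no substep runs backwards in time.

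\subsection{Error bound and computational cost}

After $k$ steps, the integrator defines a tensor $Y_k^\omega$ for each history $\omega=(o_1,\dots,o_k)$. In a computation only one history is followed. For a family $A=(A^\omega)$ we write
\[
\|A\|^2=\sum_\omega\|A^\omega\|^2,\qquad
\dist(A,\cM_r)^2=\sum_\omega\dist(A^\omega,\cM_r)^2,
\]
and $\Phi(A)=(\Phi^o(A^\omega))_{\omega,o}$. For $b=1$ a family is a single tensor.

\begin{theorem}[Error bound by best approximation errors]\label{thm:main}
Let $\Phi_1,\dots,\Phi_N$ be admissible steps with sparsity $s$ and $b$ outcomes, and let $Y_0\in\cM_r$ with $\|Y_0\|\le1$. For $0\le k\le N$ let $A_k$ be any family indexed by the histories of length $k$, and put
\[
\eps_k=\dist(A_k,\cM_r),\qquad \delta_0=\|A_0-Y_0\|,\qquad \delta_k=\|A_k-\Phi_k(A_{k-1})\| .
\]
Given $\theta,\eta\in(0,1]$, choose
\[
R=r+\lceil64\,drN^2/\theta^2\rceil,\qquad m=\lceil sb\,(rdD)^2(10N/\eta)^4\rceil .
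\]
Then, for all $k\le N$,
\begin{equation}\label{eq:main}
\bigl(\E\|Y_k-A_k\|^2\bigr)^{1/2}\le(1+\theta)\Bigl[\Bigl(\sum_{j=1}^k\eps_j^2\Bigr)^{1/2}+\sum_{j=0}^k\delta_j\Bigr]+\eta .
\end{equation}
Following one history takes $O(Nbs\,d^2D^2m)$ operations and calls.
\end{theorem}

For a differential equation one takes $A_k=A(t_k)$, so that $\delta_k$ is the local error of the full-rank scheme along the exact solution. The working rank does not depend on $\eta$ or on the $\eps_k$.

\subsection{Proof of Theorem \ref{thm:main}}

In the first three lemmas we fix $Y_0\ne0$ and an outcome, and drop the superscript. Let $\Pi=\mat W_{\bar\tau}\mat W_{\bar\tau}^*$ be the orthogonal projection onto the Galerkin space, and put
\[
\mat G_\tau=\mat W_\tau^*\mat Z_\tau\mat Z_\tau^*\mat W_\tau,\qquad
\Delta_\tau=\|\widehat{\mat G}_\tau-\mat G_\tau\|_2 .
\]
We first show that the sampling errors do not depend on the size of $\Omega$.

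\begin{lemma}\label{lem:mc}
We have $\E\Delta_\tau\le D\sqrt{s/m}\,\|Y_0\|\,\|Z\|$ and $\E\|\widehat Y-\Pi Z\|^2\le D\|Z\|^2/m$.
\end{lemma}

\begin{proof}
Setting $\widetilde Y$ to zero outside the predecessors of $x$ does not change $Z(x)$. Since $\|\Psi(Y)\|\le\|Y\|$ for all $Y$, it follows that
\begin{equation}\label{eq:dom}
|Z(x)|^2\le\sum_{x'\to x}|\widetilde Y(x')|^2=s\|Y_0\|^2q(x).
\end{equation}
Condition on the draws that determine $\mat W_\tau$. By \eqref{eq:dom}, $Z$ vanishes where $q$ does, and $w_\tau$ vanishes where $\ell_\tau$ does. Hence \eqref{eq:est} has mean $\mat G_\tau$. Its mean squared Euclidean norm, with the first sum over nonzero denominators, is
\begin{align*}
\sum_{u,v,u'}\frac{|Z(u,v)|^2}{q(u,v)}\,\frac{\|w_\tau(u')\|^2}{\ell_\tau(u')}\,\|w_\tau(u)\|^2|Z(u',v)|^2
&\le s\|Y_0\|^2D_\tau\sum_u\|w_\tau(u)\|^2\,\|Z\|^2\\
&=sD_\tau^2\|Y_0\|^2\|Z\|^2 .
\end{align*}
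Averaging divides the variance by $m$, and taking the Hermitian part does not increase the distance to $\mat G_\tau$. This gives the first bound. Likewise, each term in the Galerkin step has mean $\mat W_{\bar\tau}^*Z$ and second moment at most $D\|Z\|^2$.
\end{proof}

\begin{lemma}\label{lem:spec}
The quantity $\rho_\tau=\|(\mat W_\tau\mat W_\tau^*-\mat U_\tau\mat U_\tau^*)\mat Z_\tau\|_2$ satisfies
\[
\rho_\tau^2\le\frac{\dist(Z,\cM_r)^2}{R-r}+2\Delta_\tau .
\]
\end{lemma}

\begin{proof}
If $D_\tau\le R$, then $\rho_\tau=0$. Otherwise $\rho_\tau^2$ is the maximum of $y^*\mat G_\tau y$ over unit vectors $y$ orthogonal to the columns of $\mat B_\tau$. By Weyl's inequality,
\[
\rho_\tau^2\le\lambda_{R+1}(\widehat{\mat G}_\tau)+\Delta_\tau\le\lambda_{R+1}(\mat G_\tau)+2\Delta_\tau\le\sigma_{R+1}(\mat Z_\tau)^2+2\Delta_\tau .
\]
Finally, $(R-r)\,\sigma_{R+1}(\mat Z_\tau)^2\le\sum_{j>r}\sigma_j(\mat Z_\tau)^2\le\dist(Z,\cM_r)^2$.
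\end{proof}

The usual quasi-optimality bound for a truncation would multiply the inherited error by a factor of order $\sqrt d$ in every step. The next lemma gives a factor close to one, and lets the new error enter through a sum of squares.

\begin{lemma}[Stability]\label{lem:stab}
Let $\gamma=4\sqrt{dr/(R-r)}$. For every tensor $A$,
\[
\|A-\Pi Z\|\le(1+\gamma)\bigl(\|A-Z\|^2+\dist(A,\cM_r)^2\bigr)^{1/2}+\Bigl(8r\sum_{\tau\in\cT}\Delta_\tau\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Choose $X\in\cM_r$ closest to $A$, and put
\[
\eps=\|A-X\|,\quad f=\|A-Z\|,\quad e=\|A-\Pi Z\|,\quad \vartheta^2=r\sum_{\tau\in\cT}\rho_\tau^2 .
\]
Let $P_\tau$ act as $\mat U_\tau\mat U_\tau^*$ on the variables in $\tau$ and as the identity on the others. These orthogonal projections commute, since any two of them act on disjoint variables or have nested ranges. Their product is $\Pi$. List $\cT$ as $\tau_1,\tau_2,\dots$ with children before parents. The operators
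\[
E_j=P_{\tau_1}\cdots P_{\tau_{j-1}}(I-P_{\tau_j})
\]
are mutually orthogonal projections with sum $I-\Pi$.

The nodes preceding $\tau=\tau_j$ are all descendants of $\tau$ and some nodes disjoint from $\tau$. Therefore
\[
E_j=(\mat W_\tau\mat W_\tau^*-\mat U_\tau\mat U_\tau^*)\otimes P',
\]
where $P'$ is an orthogonal projection acting on the variables outside $\tau$. So the $\tau$-matricization of $E_jX$ has rank at most $r$, and that of $E_jZ$ has spectral norm at most $\rho_\tau$. The duality of nuclear and spectral norms gives $|\langle E_jX,E_jZ\rangle|\le\sqrt r\,\rho_\tau\|E_jX\|$. Let $Z^\perp=(I-\Pi)Z$. Summing over $j$ and using the Cauchy--Schwarz inequality, we get
\[
|\langle X,Z^\perp\rangle|\le\vartheta\,\|(I-\Pi)X\|\le\vartheta\,\|X-\Pi Z\|\le\vartheta(\eps+e).
\]
Since $\langle Z,Z^\perp\rangle=\|Z^\perp\|^2$, it follows that
\begin{align*}
e^2&=f^2+2\operatorname{Re}\langle A,Z^\perp\rangle-\|Z^\perp\|^2\\
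&\le f^2+2\eps\|Z^\perp\|-\|Z^\perp\|^2+2\vartheta(\eps+e)
\le f^2+\eps^2+2\vartheta(\eps+e).
\end{align*}
Thus $(e-\vartheta)^2\le f^2+(\eps+\vartheta)^2$, and so $e\le g+2\vartheta$ with $g=(f^2+\eps^2)^{1/2}$.

We have $\dist(Z,\cM_r)^2\le(f+\eps)^2\le2g^2$ and $|\cT|\le2d$. Lemma~\ref{lem:spec} then yields $4\vartheta^2\le\gamma^2g^2+8r\sum_\tau\Delta_\tau$, which proves the claim.
\end{proof}

\begin{lemma}[Local error]\label{lem:local}
Let $\mu=(rdD)^{1/2}(sb/m)^{1/4}$. For every $Y_0\in\cM_R$ and every family $A=(A^o)$, the result $Y_1=(Y_1^o)$ of one step satisfies
\[
\bigl(\E\|A-Y_1\|^2\bigr)^{1/2}\le(1+\gamma)\bigl(\|A-\Phi(Y_0)\|^2+\dist(A,\cM_r)^2\bigr)^{1/2}+5\mu\|Y_0\| .
\]
\end{lemma}

\begin{proof}
The case $Y_0=0$ is trivial. By \eqref{eq:nonexp}, $\sum_o\|Z^o\|^2\le\|Y_0\|^2$, and hence $\sum_o\|Z^o\|\le\sqrt b\,\|Y_0\|$. Lemma~\ref{lem:mc} gives
\[
\E\sum_o8r\sum_\tau\Delta_\tau^o\le16\mu^2\|Y_0\|^2 .
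\]
The rescaling is the metric projection onto the ball of families of norm at most $\|Y_0\|$. This ball contains $(\Pi^oZ^o)_o$, so
\[
\E\sum_o\|Y_1^o-\Pi^oZ^o\|^2\le\E\sum_o\|\widehat Y^o-\Pi^oZ^o\|^2\le\frac Dm\|Y_0\|^2\le\mu^2\|Y_0\|^2 .
\]
Apply Lemma~\ref{lem:stab} for each $o$, and then Minkowski's inequality with respect to $\E\sum_o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e_k$ be the left-hand side of \eqref{eq:main}. The rescaling ensures that $\|Y_k\|\le1$. By \eqref{eq:nonexp},
\[
\|A_k-\Phi_k(Y_{k-1})\|\le\delta_k+\|A_{k-1}-Y_{k-1}\|.
\]
Apply Lemma~\ref{lem:local} conditionally on $Y_{k-1}^\omega$, and use Minkowski's inequality with respect to $\E\sum_\omega$. This gives
\[
e_k\le(1+\gamma)\bigl((e_{k-1}+\delta_k)^2+\eps_k^2\bigr)^{1/2}+5\mu .
\]
Since $((a+c)^2+\eps^2)^{1/2}\le(a^2+\eps^2)^{1/2}+c$ for $c\ge0$, induction yields
\[
e_k\le(1+\gamma)^k\Bigl[\Bigl(\sum_{j=1}^k\eps_j^2\Bigr)^{1/2}+\sum_{j=0}^k\delta_j+5k\mu\Bigr].
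\]
The choice of $R$ gives $\gamma\le\theta/(2N)$, so $(1+\gamma)^N\le e^{\theta/2}\le1+\theta\le2$. The choice of $m$ gives $10N\mu\le\eta$. This proves \eqref{eq:main}.

For each step and outcome, we average $m$ terms at each of $2d-1$ nodes. A term takes $O(1)$ calls, $O(s)$ of the operations in Lemma~\ref{lem:ops}, and $O(D^2)$ further operations. Here $nR+R^3\le2D^2$. The eigenvalue problems and the application of $\mat Q$ cost $O(dD^3)$, and $m\ge D$. The cost bound follows.
\end{proof}

\section{Master equations and nonlinear filtering}

The natural distance between distributions is $\TV(p,\widehat p)=\frac12\|p-\widehat p\|_1$, and Euclidean truncation does not control it. For example, let $p$ be block diagonal, with a constant $K^2\times K^2$ block of mass $1-\alpha$ and the block $(\alpha/K)\mat I_K$, where $\alpha K>1$. Every truncated SVD of rank at most $K$ deletes the first block, and $K$ may be exponential in $d$. Yet $\sqrt p$ is within $\sqrt\alpha$ of rank one.

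We therefore approximate $\sqrt p$ by $Y$ and return the probability distribution
\[
p[Y]=|Y|^2/\|Y\|^2 ,
\]
with $p[0]$ uniform. It can be evaluated and sampled by Lemma~\ref{lem:ops}. Simulating trajectories is no known substitute, even without observations. Fitting a distribution with $\sqrt p\in\cM_2$ from samples alone includes learning parity with noise, cf.~\cite{K94}.

\subsection{Error bounds in total variation}

We call a matrix on $\Omega$ \emph{$s$-sparse} if every row and column has at most $s$ nonzero entries and these can be listed by a call.

Consider a hidden Markov chain $X_k\in\Omega$ with observations $O_k\in\{1,\dots,b\}$. Given the past and $X_{k-1}=x'$, let $\mat M_k^o(x,x')$ be the probability that $X_k=x$ and $O_k=o$. The filter $\pi_k$ is the conditional law of $X_k$ given $O_1,\dots,O_k$. An observation with many conditionally independent components is processed one component per step. The case $b=1$ is an unobserved Markov chain.

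\begin{theorem}[Filtering]\label{thm:filter}
Let all $\mat M_k^o$ be $s$-sparse, let $\sqrt{\pi_0}\in\cM_r$ be given in the form \eqref{eq:ttn}, and put $\eps_k^2=\E\dist(\sqrt{\pi_k},\cM_r)^2$. For $\theta,\eta\in(0,1]$, the integrator computes distributions $\widehat\pi_k$ from $O_1,\dots,O_k$ such that
\[
\bigl(\E\TV(\pi_k,\widehat\pi_k)^2\bigr)^{1/2}\le(1+\theta)\Bigl(\sum_{j=1}^k\eps_j^2\Bigr)^{1/2}+\eta,\qquad k\le N .
\]
The expectation is over the observations and the draws. The cost is polynomial in $d,n,r,s,b,N,1/\theta$ and $1/\eta$.
\end{theorem}

In continuous time, let $\Lambda T\ge1$ and $\eta\in(0,1]$. For a fixed integer $\nu\ge1$ we use
\begin{equation}\label{eq:N}
N=\bigl\lceil\Lambda T\,(\Lambda T/\eta)^{1/\nu}\bigr\rceil,\qquad h=T/N,\qquad t_k=kh,
\end{equation}
so that $N(h\Lambda)^{\nu+1}\le\eta$.

\begin{theorem}[Master equations]\label{thm:master}
Let $\dot p=\mat Lp$, where $\mat L$ is an $s$-sparse Markov generator with exit rates at most $\Lambda$. Let $\sqrt{p(0)}\in\cM_r$ be given in the form \eqref{eq:ttn}, and assume that $\dist(\sqrt{p(t)},\cM_r)\le\eps$ on $[0,T]$. With \eqref{eq:N}, the integrator computes distributions $\widehat p_k$ such that
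\[
\bigl(\E\TV(p(t_k),\widehat p_k)^2\bigr)^{1/2}\le2\eps\sqrt N+3\eta,\qquad k\le N .
\]
For fixed $\nu$, the cost is polynomial in $d,n,r,s,\Lambda T$ and $1/\eta$.
\end{theorem}

The first term is of order $\eps\sqrt{\Lambda T}$, up to an arbitrarily small power of $\Lambda T/\eta$. The theorem covers chemical master equations on a finite box with arbitrary propensities. It also covers local, conservative, monotone discretizations of Fokker--Planck equations with arbitrary drift.

\subsection{Proofs of Theorems \ref{thm:filter} and \ref{thm:master}}

We need two classical properties of the Hellinger distance, in a form that does not require normalization.

\begin{lemma}\label{lem:hell}
(a) Let $\mat M^1,\dots,\mat M^b$ be nonnegative and $s$-sparse, with $\sum_{o,x}\mat M^o(x,x')\le1$ for all $x'$. Then $\Phi^o(Y)=\sqrt{\mat M^o|Y|^2}$ is an admissible step.

(b) For a distribution $p$, a number $\lambda\ge0$ and any tensor $Y$, we have $\lambda\TV(p,p[Y])\le\|\lambda\sqrt p-Y\|$.
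\end{lemma}

\begin{proof}
(a) The entry $\Phi^o(Y)(x)$ is a seminorm of $Y$. Therefore
\[
|\Phi^o(Y)(x)-\Phi^o(Z)(x)|^2\le\sum_{x'}\mat M^o(x,x')\,|Y(x')-Z(x')|^2 .
\]
Summing over $o$ and $x$ gives \eqref{eq:nonexp}. The other properties are clear.

(b) The cases $\lambda=0$ and $Y=0$ are trivial. Otherwise put $a=\sqrt p$ and $y=|Y|/\|Y\|$. Then
\[
\TV(p,p[Y])\le\tfrac12\|a-y\|\,\|a+y\|=(1-\langle a,y\rangle^2)^{1/2}.
\]
This is the distance of $a$ from the line spanned by $y$. It is at most $\|a-|Y|/\lambda\|\le\|a-Y/\lambda\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filter}]
Use the steps of Lemma~\ref{lem:hell}(a) with $Y_0=\sqrt{\pi_0}$. Follow the observed history $\omega$ and return $\widehat\pi_k=p[Y_k^\omega]$. As reference family take
\[
A_k^\omega(x)=\Pr\bigl((O_1,\dots,O_k)=\omega,\ X_k=x\bigr)^{1/2}=\sqrt{\Pr(\omega)}\,\sqrt{\pi_k^\omega(x)} .
\]
The Markov property gives $\delta_k=0$. Since $\cM_r$ is a cone, $\dist(A_k,\cM_r)=\eps_k$. By Lemma~\ref{lem:hell}(b),
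\[
\sum_\omega\Pr(\omega)\TV(\pi_k^\omega,p[Y_k^\omega])^2\le\|A_k-Y_k\|^2 ,
\]
and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
The matrix $\mat P=\mat I+\mat L/\Lambda$ is column stochastic. Let $\mat M$ be the sum of the terms with $j\le2\nu+1$ in
\[
e^{h\mat L}=e^{-h\Lambda}\sum_{j\ge0}\frac{(h\Lambda)^j}{j!}\mat P^j .
\]
It is nonnegative, has column sums at most one, and is $(s+1)^{2\nu+1}$-sparse. Its rows and columns are computed from those of $\mat L$ at polynomial cost.

The vector $p(t_k)-\mat Mp(t_{k-1})$ is nonnegative. Its mass is a Poisson tail, which is at most $(h\Lambda)^{2\nu+2}$. Take $\Phi(Y)=\sqrt{\mat M|Y|^2}$, $A_k=\sqrt{p(t_k)}$ and $Y_0=A_0$. Since $(\sqrt a-\sqrt c)^2\le|a-c|$, we get $\delta_k\le(h\Lambda)^{\nu+1}$, and so $\sum_k\delta_k\le\eta$. Now use Theorem~\ref{thm:main} with $\theta=1$ and Lemma~\ref{lem:hell}(b).
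\end{proof}

\subsection{Low rank of the distribution itself}

It is more customary to assume that $p$, rather than $\sqrt p$, has low rank. This assumption implies ours, with a larger rank.

\begin{proposition}\label{prop:l1}
Let $p$ be a distribution and $0<\eps\le1$. Suppose that for each $\tau\in\cT$ its matricization is within $\eps$, in the entrywise $\ell^1$ norm, of a real matrix of rank at most $r$. Then
\[
\dist(\sqrt p,\cM_{r'})\le\sqrt{8d\eps}\qquad\text{for } r'=\lfloor(5/\eps)^r\rfloor .
\]
\end{proposition}

\begin{proof}
Let $X\sim p$. From the leaves upwards we define labels $\xi_\tau$ and $\chi_\tau$, both functions of $X_\tau$. Put $\xi_\tau=X_\tau$ at a leaf and $\xi_\tau=(\chi_{\tau'},\chi_{\tau''})$ at an inner node, including the root.

For $\tau\in\cT$, let $V$ be the row space of the approximating matrix, and let $p(\cdot\,|\xi_\tau)$ be the conditional law of the variables outside $\tau$. Adding up rows with the same label shows that the expected $\ell^1$ distance of $p(\cdot\,|\xi_\tau)$ from $V$ is at most $\eps$. Nearest points lie in the ball of radius $2$ in $V$. By the volume bound, this ball has an $\eps$-net of at most $r'$ points. Let $\chi_\tau$ be a net point nearest to $p(\cdot\,|\xi_\tau)$. Then $\E\|p(\cdot\,|\xi_\tau)-\chi_\tau\|_1\le2\eps$. By Jensen's inequality the same holds for $p(\cdot\,|\chi_\tau)$, and so
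\begin{equation}\label{eq:label}
\E\|p(\cdot\,|\xi_\tau)-p(\cdot\,|\chi_\tau)\|_1\le4\eps .
\end{equation}

Start from the list $(X_1,\dots,X_d)$ and replace $\xi_{\tau_j}$ by $\chi_{\tau_j}$ for $j=1,\dots,J=|\cT|$, children before parents. Let $p_j$ be the law of the list after $j$ replacements. Let $K_j$ be the Markov kernel that replaces $\chi_{\tau_j}$ by a draw from the conditional law of $\xi_{\tau_j}$ given $\chi_{\tau_j}$. The other members of the list are functions of the variables outside $\tau_j$, so \eqref{eq:label} gives $\|K_jp_j-p_{j-1}\|_1\le4\eps$. Hence $\widetilde p=K_1\cdots K_Jp_J$ satisfies
\[
\|\sqrt p-\sqrt{\widetilde p}\|^2\le\|p-\widetilde p\|_1\le8d\eps .
\]
With probabilities conditioned on null events set to zero,
\[
\widetilde p(x)=\Pr\bigl(\xi_{\bar\tau}=\xi_{\bar\tau}(x)\bigr)\prod_{\sigma\in\cT}\Pr\bigl(\xi_\sigma=\xi_\sigma(x)\,\big|\,\chi_\sigma=\chi_\sigma(x)\bigr).
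\]
The factors with $\sigma\subseteq\tau$ depend only on $x_\tau$. All others depend on $x_\tau$ only through $\chi_\tau(x)$, which takes at most $r'$ values. Thus $\sqrt{\widetilde p}\in\cM_{r'}$.
\end{proof}

Under the customary assumption, the cost in Theorems~\ref{thm:filter} and~\ref{thm:master} is therefore polynomial for each fixed $r$. We do not know whether it can then be made polynomial in $r$ as well.

\section{Closed and open quantum systems}

\begin{theorem}[Schr\"odinger equations]\label{thm:schr}
Let $i\dot A=\mat HA$, where $\mat H$ is Hermitian and $s$-sparse with $\|\mat H\|_2\le\Lambda$. Let $A(0)\in\cM_r$ have norm one and be given in the form \eqref{eq:ttn}. Assume that $\dist(A(t),\cM_r)\le\eps$ on $[0,T]$. With \eqref{eq:N}, the integrator attains
\[
\bigl(\E\|Y_k-A(t_k)\|^2\bigr)^{1/2}\le2\eps\sqrt N+3\eta,\qquad k\le N .
\]
For fixed $\nu$, the cost is polynomial in $d,n,r,s,\Lambda T$ and $1/\eta$.
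\end{theorem}

\begin{proof}
The Taylor polynomial $\mat S$ of $e^{-ih\mat H}$ of degree $\nu$ is $(s+1)^\nu$-sparse. Its error in the spectral norm is at most $\alpha=(h\Lambda)^{\nu+1}/(\nu+1)!$. Hence $\Phi=\mat S/(1+\alpha)$ is admissible, and $\delta_k\le2\alpha\le(h\Lambda)^{\nu+1}$. Apply Theorem~\ref{thm:main} with $\theta=1$.
\end{proof}

The potential need not be a sum of products, since it is only evaluated at points. Stiffness can also be avoided. Let $\mat H=\mat H_0+\mat V$ with a Hermitian Kronecker sum $\mat H_0$ and a real diagonal $\mat V$. The split step $e^{-ih\mat V}e^{-ih\mat H_0}$ is admissible with $s=1$. For $A_k=e^{ih\mat H_0/2}A(t_k)$, the number $\eps_k$ is the best approximation error of $A(t_k)$, and $\delta_k$ is the local error of Strang splitting. Theorem~\ref{thm:main} then involves no bound on $\mat H_0$.

For an open system, let $\boldsymbol\rho_k=\sum_o\mat K_k^o\boldsymbol\rho_{k-1}(\mat K_k^o)^*$, with $s$-sparse Kraus matrices satisfying $\sum_{o=1}^b(\mat K_k^o)^*\mat K_k^o=\mat I$. Let $\boldsymbol\rho_0=A_0A_0^*$ for a given $A_0\in\cM_r$ of norm one. The quantum trajectories are $A_k^\omega=\mat K_k^{o_k}\cdots\mat K_1^{o_1}A_0$. The number $\eps_k=\dist(A_k,\cM_r)$ is the root mean square best approximation error of a normalized trajectory.

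\begin{theorem}[Open systems]\label{thm:open}
At the cost stated in Theorem~\ref{thm:main}, one can generate a random $Y\in\cM_R$ of norm one such that, in the trace norm,
\[
\|\boldsymbol\rho_N-\E\,YY^*\|_{\mathrm{tr}}\le4(1+\theta)\Bigl(\sum_{k=1}^N\eps_k^2\Bigr)^{1/2}+4\eta .
\]
\end{theorem}

\begin{proof}
Start from $Y_0=A_0$ and use the steps $\Phi_k^o=\mat K_k^o$. After a history $\omega$, choose $o$ with probability $\|Y_k^{\omega,o}\|^2/\|Y_{k-1}^\omega\|^2$. By the rescaling, these numbers sum to at most one. With the remaining probability, stop and return $A_0$. After $N$ steps, return $Y_N^\omega/\|Y_N^\omega\|$. Then
\[
\E\,YY^*=\widetilde{\boldsymbol\rho}+(1-\operatorname{tr}\widetilde{\boldsymbol\rho})A_0A_0^*,\qquad
\widetilde{\boldsymbol\rho}=\E\sum_\omega Y_N^\omega(Y_N^\omega)^* .
\]
Since $\boldsymbol\rho_N=\sum_\omega A_N^\omega(A_N^\omega)^*$, we have
\[
0\le1-\operatorname{tr}\widetilde{\boldsymbol\rho}\le\|\boldsymbol\rho_N-\widetilde{\boldsymbol\rho}\|_{\mathrm{tr}}
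\le\E\sum_\omega\|A_N^\omega-Y_N^\omega\|\bigl(\|A_N^\omega\|+\|Y_N^\omega\|\bigr)\le2\,\E\|A_N-Y_N\| .
\]
The claim follows from \eqref{eq:main} with $\delta_k=0$.
\end{proof}

\section{Optimality of the error bound}

One might hope for an error bounded by a constant times $\max_k\eps_k$. We show that this is impossible at subexponential cost. The lower bounds count only calls, so they hold whatever the memory, arithmetic and output format of the algorithm.

\subsection{The constant one cannot be improved}

We write $\odot$ for the entrywise product.

\begin{theorem}[Sharp lower bound]\label{thm:lower}
Let $a_1,\dots,a_J>0$ with $\beta=(\sum_ja_j^2)^{1/2}<1$, and let $\Omega=\{0,1,2\}\times\{0,1\}^{2\kappa}$. There are a tensor $A_0\in\cM_1$ of norm one, Kronecker products $\mat Q_1,\dots,\mat Q_{2J}$ of unitary matrices, and a finite set of sequences of real potentials $(V_k)$ with the following properties.
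\begin{enumerate}
\item For every sequence, the solution of $A_k=e^{-iV_k}\odot(\mat Q_kA_{k-1})$ satisfies $\dist(A_{2j-1},\cM_1)\le a_j$ and $A_{2j}\in\cM_1$ for $j=1,\dots,J$.
\item For every randomized algorithm that evaluates the potentials at most $K$ times, there is a sequence for which its output $Y$ satisfies
\[
\E\|Y-A_{2J}\|\ge(1-K^22^{-\kappa})\,\beta .
\]
\end{enumerate}
\end{theorem}

Here $d=2\kappa+1$. Theorem~\ref{thm:main} attains the error $(1+\theta)\beta+\eta$ on these problems at a cost polynomial in $d$. The error $(1-\theta)\beta$ requires at least $\sqrt\theta\,2^{(d-1)/4}$ evaluations.

\begin{proof}
The potentials hide a sign $\sigma$, and each pair of steps imprints it on a further component of norm $a_j$.

\emph{The potentials.} Identify $\{0,1\}^{2\kappa}$ with $\mathbb F_2^{2\kappa}$. The Walsh--Hadamard transform
\[
(\mat Ff)(y)=2^{-\kappa}\sum_z(-1)^{y\cdot z}f(z)
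\]
is a Kronecker product of unitary matrices. Following \cite{GS25}, with an added shift, choose independently and uniformly a sign $\sigma$, an invertible matrix $\mat C$ over $\mathbb F_2$, a vector $c\in\mathbb F_2^\kappa$ and a function $\varphi:\mathbb F_2^\kappa\to\mathbb F_2$. Split $\mat Cz=(z',z'')$ and $\mat C^{-\top}y=(y',y'')$ into halves, and put
\[
f(z)=(-1)^{z'\cdot(z''+c)+\varphi(z'')},\qquad
g(y)=\sigma\,(-1)^{(y'+c)\cdot y''+\varphi(y'+c)} .
\]
We have $y\cdot z=y'\cdot z'+y''\cdot z''$. In $\mat Ff$, the sum over $z'$ forces $z''=y'+c$, and so $\mat Ff=\sigma g$.

We also use the product function $f_0(z)=\prod_l i^{z_l}$. Its transform has modulus one everywhere, and we put $g_0=\overline{\mat Ff_0}$. For the constant unit vector $u=2^{-\kappa}$,
\begin{equation}\label{eq:kick}
g_0\odot\mat F(f_0\odot u)=u,\qquad g\odot\mat F(f\odot u)=\sigma u .
\end{equation}
For odd $k$, let $e^{-iV_k(x_1,z)}$ equal $f(z)$ if $x_1=2$, and $f_0(z)$ otherwise. For even $k$, use $g$ and $g_0$ in the same way.

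\emph{The solution.} Put $\beta_j=(\sum_{l\le j}a_l^2)^{1/2}$ and $\alpha_j=(1-\beta_j^2)^{1/2}$ for $0\le j\le J$. Let $A_0=e_0\otimes u$, $\mat Q_{2j}=\mat I\otimes\mat F$ and $\mat Q_{2j-1}=\mat O_j\otimes\mat I$. Here $\mat O_j$ is an orthogonal $3\times3$ matrix with
\[
\alpha_{j-1}e_0\mapsto\alpha_je_0+a_je_2,\qquad
\beta_{j-2}e_1+a_{j-1}e_2\mapsto\beta_{j-1}e_1\quad(j\ge2).
\]
It exists because lengths and orthogonality are preserved, and it does not depend on the random choices. Induction with \eqref{eq:kick} gives
\begin{align*}
A_{2j-1}&=(\alpha_je_0+\sigma\beta_{j-1}e_1)\otimes(f_0\odot u)+a_j\,e_2\otimes(f\odot u),\\
A_{2j}&=(\alpha_je_0+\sigma\beta_{j-1}e_1+\sigma a_je_2)\otimes u .
\end{align*}
This proves the first property. The final tensor depends only on $\sigma$, and its two possible values $A^\pm$ have distance $2\beta$.

\emph{The sign stays hidden.} We may assume $K^2<2^\kappa$. By averaging, it suffices to bound the mean error of a deterministic algorithm that asks for exactly $K$ distinct entries of $f$ and $g$. Fix an answer string $w\in\{\pm1\}^K$. It determines the queries and the output $Y_w$.

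A query to $f$ reads $\varphi$ at $z''$, and a query to $g$ reads it at $y'+c$. Two fixed distinct queries read the same argument with probability at most $2^{-\kappa}$. For two queries to the same function, this holds because $\mat C$ and $\mat C^{-\top}$ each map a nonzero vector to a uniform nonzero vector. For queries to different functions, it holds because $c$ is uniform.

Given $\sigma,\mat C,c$ for which all $K$ arguments differ, the $K$ entries are independent uniform signs. Hence, for each value of $\sigma$, the string $w$ occurs with probability at least $2^{-K}(1-K^22^{-\kappa})$. The mean error is therefore at least
\[
(1-K^22^{-\kappa})\,2^{-K}\sum_w\tfrac12\bigl(\|Y_w-A^+\|+\|Y_w-A^-\|\bigr)\ge(1-K^22^{-\kappa})\,\beta .\qedhere
\]
\end{proof}

\subsection{Accumulation of errors in filtering}

The growth like $\sqrt N$ is also necessary in Theorem~\ref{thm:filter}, up to a logarithmic factor in the cost.

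\begin{proposition}
Let $N=J\kappa$ and $J\eps^2\le1$. There is a finite set of filtering problems on $\{0,\dots,J\}\times\{0,1\}^\kappa$, with $r=s=1$, $b=3$ and all $\eps_k\le\eps$, such that every algorithm making fewer than $2^{\kappa-1}$ calls satisfies, on one of them,
\[
\bigl(\E\TV(\pi_N,\widehat\pi_N)^2\bigr)^{1/2}\ge\tfrac12\,\eps\sqrt{N/\kappa}.
\]
\end{proposition}

\begin{proof}
The state $(c,z)$ is constant in time. Its two components are independent, $z$ is uniform, and $\Pr(c=j)=\eps^2$ for $1\le j\le J$. The problems are indexed by the permutations $\varphi$ of $\{0,1\}^\kappa$. At step $(j-1)\kappa+l$, where $1\le l\le\kappa$, the observation is the $l$th bit of $\varphi(z)$ if $c=j$, and a blank otherwise. At this step the filter is a product measure unless $c=j$, so $\eps_k\le\eps$.

If $c\ge1$, then $\pi_N$ is the point mass at $(c,z)$, and the error is $1-\widehat\pi_N(c,z)$. Let $\varphi$ be uniformly random. Then $z$ is uniform given $c$ and $\varphi(z)$. A call reveals at most one value of $\varphi$, and we count a draw from $\widehat\pi_N$ as one more query. The resulting at most $2^{\kappa-1}$ queries hit $z$ with probability at most $\frac12$. Hence the mean error given $c\ge1$ is at least $\frac12$, and the mean squared error is at least $J\eps^2/4$.
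\end{proof}

\end{document}
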